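\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={16cm,24cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newcommand{\F}{\mathbf F}
\newcommand{\x}{\mathbf x}
\newcommand{\jj}{\mathbf j}
\newcommand{\bd}{\boldsymbol\partial}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\T}{\mathrm T}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Cf}{\mathcal C^{\mathrm{fut}}}
\newcommand{\Cp}{\mathcal C^{\mathrm{past}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Angular momentum and long-range effects in classical electrodynamics: a proof through the radial field}
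\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A short proof is given of Herdegen's theorem on the Poincar\'e quantities of classical electrodynamics. The total angular momentum is unambiguous when the long-range field is of electric type. It consists of a timelike part, a free radiation part, and a term which couples Coulomb and infrared variables. The proof rests on one integral formula for the radial component of $\mathbf E+i\mathbf B$. The accompanying result on scattering states of the Dirac field is obtained from an explicit approximate solution, under weaker assumptions.

\bigskip\noindent
PACS numbers: 03.50.De, 11.10.Jj, 11.30.Cp
\end{abstract}

\section{Introduction}

An electromagnetic field with a Coulomb tail decays too slowly for its angular momentum density to be absolutely integrable over space. Herdegen \cite{her95} showed that integration over lightcones nevertheless defines an incoming and an outgoing angular momentum. He computed their difference and found that it vanishes if the tail has no magnetic part. He also found that the outgoing quantity contains, besides the matter and the free radiation contributions, a term bilinear in the Coulomb and the infrared variables. We call these statements the main theorem of \cite{her95}. The same paper constructs scattering states of the Dirac field on hyperboloids, with no long-range modification of the phase.

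These results are summarized in tensor notation in \cite{her98,her17}. The Coulomb contribution to the angular momentum flux has since been studied by others, see \cite{bgp} and the references there. For retarded fields of point charges the balance of angular momentum is worked out by Gralla, Lobo and Wei \cite{glw}. For the Dirac field Herdegen later proved asymptotic completeness as well, on another foliation and under other assumptions \cite{her21}.

Our aim is to simplify the proofs. In \cite{her95} the field near spacelike infinity is written as a Coulomb field plus a free field, and the resulting terms of the energy-momentum tensor are treated separately. The free term needs a Plancherel-type lemma for conditionally convergent space integrals, and the mixed term needs explicit double spinor integrals. We avoid this division. The radial component of the total field is a superposition of circular means on the sphere (Section~\ref{srad}), from which all estimates and limits can be read off. After rescaling, the flux near spacelike infinity becomes the differential of an explicit odd function of one variable. This gives the main theorem, Theorem~\ref{main}, including the value of the defect for magnetic tails. In Section~\ref{sdir} one algebraic identity replaces the Fourier transformation on the hyperboloid and the stationary phase analysis of \cite{her95}. No result of \cite{her95} is used in the proofs. That paper also contains an extrapolation to the coupled Maxwell--Dirac system, presented there as heuristic. We do not prove it; see Section~\ref{sphase}.

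The tools are classical. The use of $\x\cdot\mathbf E$ and $\x\cdot\mathbf B$ goes back to Bouwkamp and Casimir \cite{bc}, and the plane wave representation to Whittaker \cite{whi}. For null components of the field see \cite{ck}. Cutting off the future of the source is a scalar version of a device in \cite{her95}. The Legendre form of the field at spacelike infinity, and the role of its regularity at the lightcone, are familiar from \cite{ht,pra}. Section~\ref{sdir} combines Cook's method \cite{cook} with the first step of the Foldy--Wouthuysen transformation \cite{fw}.

We use Gaussian units and the signature $(+,-,-,-)$. We write $x=(t,\x)$, $\x=Rn$ with $|n|=1$, and
\[
 u=t-R,\qquad v=t+R,\qquad \tau=t/R,\qquad l=(1,n).
\]
The space gradient is $\bd$, while $\n$, $\dv$, $\Delta$ and $dn$ refer to the unit sphere. The operator $\Delta^{-1}$ annihilates constants, and the subscript $\T$ marks a tangential part. The dot product of complex vectors is bilinear. Outside Section~\ref{sdir}, $\|\cdot\|$ is the norm of $L^2(S^2)$. We put $\n_\pm f=\n f\pm i\,n\times\n f$ and denote by $M_\tau f(n)$ the mean of $f$ over the circle $n'\cdot n=\tau$. Elementary properties of these operators are collected in Appendix~\ref{apa}.

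\section{Asymptotics of the radial field}\label{srad}

The Maxwell equations for $\F=\mathbf E+i\mathbf B$ read
\[
 \bd\cdot\F=4\pi\rho,\qquad \p_t\F+i\,\bd\times\F=-4\pi\jj .
\]
The conserved current $J=(\rho,\jj)$ and its charge $Q$ may be complex, so magnetic sources are included. The current is smooth, or is carried by smooth timelike world lines. Its retarded and advanced fields are $D^{\ret}*\mathbf f$ and $D^{\adv}*\mathbf f$, where
\[
 \mathbf f=-\bd\rho-\p_t\jj+i\,\bd\times\jj,\qquad D^{\ret/\adv}=\delta(t\mp R)/R .
\]
Let $\hat g(s,n)=\int\delta(s-y\cdot l)\,g(y)\,d^4y$ be the integral over a null plane, and let a dot denote $\p_s$. We consider the class of fields of \cite[Section 2]{her95}. In every inertial coordinate system it is described as follows.
\begin{itemize}
\item[(A)] The set $\supp J\cap\{|t|\le R+b\}$ is bounded for each $b$.
\item[(B)] $\F=\F^{\ret}+\F^{\inc}$, where
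\[
 \F^{\inc}(x)=-\frac1{2\pi}\int\ddot Z(t-\x\cdot n',n')\,dn' ,
\]
and $Z(s,n)$ is smooth, with $i\,n\times Z=Z$ and $Z(+\infty,n)=0$.
\item[(C)] $\dot Z$, $\p_s\hat\jj$ and their angular derivatives up to the second order are bounded by $C(1+|s|)^{-1-\e}$ for some $\e>0$. We may suppose that $\e<1$.
\end{itemize}
By (A), lightcones and null planes meet $\supp J$ in bounded sets, so the above integrals exist. Integration over the polar angle gives $D^{\ret}-D^{\adv}=-\frac1{2\pi}\int\delta'(t-\x\cdot n')\,dn'$, that is
\begin{equation}\label{pj}
 (D^{\ret}-D^{\adv})*g\,(x)=-\frac1{2\pi}\int\p_s\hat g(t-\x\cdot n',n')\,dn' .
\end{equation}
Put $Z_J=-\hat\jj_\T-i\,n\times\hat\jj$ and $S=\x\cdot\mathbf f-2\rho$. Conservation of the current gives (Appendix~\ref{apb})
\begin{equation}\label{src}
 \hat{\mathbf f}=\dot Z_J,\qquad \hat S=Q+\dv Z_J,\qquad \x\cdot\F^{\ret}=D^{\ret}*S .
\end{equation}
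Hence $\F^{\out}=\F-\F^{\adv}$ is a free field as in (B), with $Z$ replaced by $Z+Z_J-Z_J(+\infty)$. In particular, the class is invariant under the time reflection $\F(t,\x)\mapsto\overline{\F(-t,\x)}$.

We decompose the field as
\[
 \F=\frac{\phi}{R^2}\,n+\frac{a_++a_-}{R},\qquad i\,n\times a_\pm=\pm a_\pm .
\]
Outside the sources, the Gauss law and the radial evolution equation read $\p_R\phi=-\dv(a_++a_-)$ and $\p_t\phi=\dv(a_+-a_-)$. By \eqref{hodge}, the scalar $\phi$ therefore determines the whole field there:
\begin{equation}\label{apm}
 a_+=\n_+\Delta^{-1}\p_u\phi,\qquad a_-=-\n_-\Delta^{-1}\p_v\phi .
\end{equation}
Its null asymptote will turn out to be $\chi=Q+\dv(Z+Z_J)$. By (C),
\begin{equation}\label{fall}
 \|\dot\chi(s)\|+\|\n\dot\chi(s)\|\le C(1+|s|)^{-1-\e}.
\end{equation}

\begin{lem}\label{rep}
For each $b\ge1$ there are $v_b\ge2b$ and a function $\chi_b$ obeying \eqref{fall}, with $\chi_b=\chi$ for $s\le b$ and $\chi_b(+\infty)=0$, such that in the region $u\le b$, $v\ge v_b$ the current vanishes and
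\begin{equation}\label{master}
 \phi(u,v)=-\int_u^v M_{(t-s)/R}\,\dot\chi_b(s)\,ds .
\end{equation}
If $J=0$, this holds everywhere, with $\chi_b=\chi$.
\end{lem}

\begin{proof}
By (A) there is $t_0>0$ such that $t<t_0$ on $\supp J\cap\{u\le b\}$, and then $v_b\ge 2b$ such that $v<v_b$ on $\supp J\cap\{t\le t_0+1\}$. So $J$ vanishes in the region. Let $\theta(t)$ be smooth, equal to $1$ for $t\le t_0$ and to $0$ for $t\ge t_0+1$. Since $u$ and $v$ do not decrease along future-directed causal lines, $D^{\ret}*S=(D^{\ret}-D^{\adv})*(\theta S)$ in the region.

For the incoming field, note that the divergence of $n'\mapsto\dot Z(t-\x\cdot n',n')$ equals $\dv\dot Z-\x\cdot\ddot Z$ and integrates to zero. Together with \eqref{pj} and \eqref{src}, this gives
\[
 \frac\phi R=\x\cdot\F=-\frac1{2\pi}\int\dot\chi_b(t-R\,n\cdot n',n')\,dn',\qquad
 \chi_b=\dv Z+\widehat{\theta S}.
\]
The substitution $s=t-R\,n\cdot n'$ yields \eqref{master}. On a null plane with parameter $s$ one has $u\le s\le v$. Hence the smooth function $\widehat{\theta S}$ equals $\hat S$ for $s\le b$ and vanishes for $s\ge v_b$.
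\end{proof}

We name the limit values of $\chi$ by
\begin{equation}\label{lr}
 \chi(+\infty)=2q,\qquad \kappa=\chi(-\infty)=2(q+\sigma),\qquad \Phi=2\Delta^{-1}\sigma .
\end{equation}
Up to complex conjugation, $q$ is the Coulomb variable of \cite{her95}, and $\sigma$, $\Phi$ are the infrared variables. The function $\kappa$ has mean $Q$. The field $\F^{\out}$ has $\chi-2q$ in place of $\chi$.

\begin{col}\label{est}
The following holds, with all limits taken in $L^2(S^2)$.
\begin{itemize}
\item[(a)] In the region of Lemma~\ref{rep}, $\|\phi\|\le C$ and $\|a_-\|\le C(v^{-1-\e}+|u|v^{-2})$. If also $u\le-1$, then $\|a_+\|\le C(|u|^{-1-\e}+vu^{-2})$.
\item[(b)] As $v\to\infty$, $\phi\to\chi(u)$ and $a_+\to a(u):=\n_+\Delta^{-1}\dot\chi(u)$, boundedly for bounded $u$.
\item[(c)] As $r\to\infty$, the fields $r^2\F(rx)$ converge on each sphere with $u<0<v$, locally boundedly in $(u,v)$, to the field given by \eqref{apm} with $\phi=M_\tau\kappa$.
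\item[(d)] If $J=0$ and $u\ge1$, then $\|\phi\|\le Cu^{-\e}R/v$ and $\|a_-\|\le Cv^{-1-\e}$.
\end{itemize}
\end{col}

\begin{proof}
Write $M'_\tau=\p_\tau M_\tau$. Differentiation of \eqref{master} gives
\begin{align*}
 \p_u\phi&=\dot\chi_b(u)-\int_u^v\frac{v-s}{2R^2}\,M'_{(t-s)/R}\,\dot\chi_b(s)\,ds,\\
 \p_v\phi&=-M_{-1}\dot\chi_b(v)-\int_u^v\frac{s-u}{2R^2}\,M'_{(t-s)/R}\,\dot\chi_b(s)\,ds .
\end{align*}
We insert these into \eqref{apm} and estimate by \eqref{bounds} and \eqref{fall}. Both weights under the integrals are at most $1/R$. So (b) and (c) follow by dominated convergence, the index of $M$ tending to $1$ in (b) and to $\tau$ in (c). For (a) use $R\ge v/4$ and
\[
 \int_u^v(s-u)(1+|s|)^{-1-\e}ds\le C(|u|+v^{1-\e}),
\]
and the mirror estimate with $R\ge|u|/2$. For (d) use $(s-u)/s\le2R/v$, and $1-(u/v)^\beta\le2R/v$ with $\beta=\e$ and $\beta=1-\e$.
\end{proof}

By (c), the radial magnetic field at spacelike infinity vanishes exactly when $\kappa$ is real. The long-range field is then said to be of \emph{electric type}.

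\section{Energy-momentum and angular momentum}\label{smain}

Let the field be part of a closed system with a symmetric conserved tensor $T_{ab}$, equal to the electromagnetic one outside the sources. As in \cite{her95}, $T_{ab}$ is assumed to have no nonintegrable local singularities. Fix a Killing field
\[
 \xi=(c^0+k\cdot\x,\ \mathbf c+tk+\omega\times\x),
\]
and let $G[\mathcal S]=\int_{\mathcal S}T_{ab}\,\xi^a d\sigma^b$ be the flux through $\mathcal S$ from past to future. Translations $(c^0,\mathbf c)$ give the energy-momentum. Boosts $k$ and rotations $\omega$ give the angular momentum. We put $h=k\cdot n$ and
\[
 \xi^u=c^0-\mathbf c\cdot n-uh,\qquad \xi^v=c^0+\mathbf c\cdot n+vh,\qquad Y=\frac{\xi_\T}R=\frac{\mathbf c_\T}R+Y_\tau,
\]
where $Y_\tau=\tau\n h+\omega\times n$. We shall also need
\[
 K_\tau=Y_\tau\times n=\tau\,k\times n-\n(\omega\cdot n).
\]

The electromagnetic tensor is given by $8\pi T^{00}=|\F|^2$, $8\pi T^{0i}=\Ip(\bar\F\times\F)_i$ and $8\pi T^{ij}=|\F|^2\delta_{ij}-2\Rp\bar F_iF_j$. We contract it with $\xi$ and with $\frac12R^2(1,\pm n)$. The flux through a spherically symmetric hypersurface outside the sources is then the integral, in the direction of growing $R$, of the one-form $\Omega$ on the $(u,v)$ plane defined by
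\begin{equation}\label{form}
\begin{aligned}
 8\pi\,\Omega={}&dv\int\Big[\frac{\xi^u|\phi|^2}{2R^2}+\xi^v|a_-|^2-2\Rp(\bar\phi\,Y\cdot a_-)\Big]dn\\
 -{}&du\int\Big[\frac{\xi^v|\phi|^2}{2R^2}+\xi^u|a_+|^2+2\Rp(\bar\phi\,Y\cdot a_+)\Big]dn .
\end{aligned}
\end{equation}
Conservation of $T_{ab}$ means that $\Omega$ is closed. By Corollary~\ref{est}(a),(b), as $v\to\infty$ the first bracket tends to zero in $L^1(S^2)$, and the second tends to $8\pi\,\mathcal F(u,n)$, where
\begin{equation}\label{dens}
 8\pi\,\mathcal F=\xi^u|a|^2+2\Rp(\bar\chi\,Y_1\cdot a).
\end{equation}
Thus $\mathcal F$ is the amount radiated per unit retarded time and solid angle. By \eqref{fall} it is absolutely integrable.

Let $\Cf(p)$ and $\Cp(p)$ be the lightcones with vertex $p$. Let $\Sigma(r)$ be the ball $t=0$, $R\le r$. The null hypersurfaces which leave its boundary outwards are
\[
 \mathcal N^+(r)=\{u=-r,\ v\ge r\},\qquad \mathcal N^-(r)=\{v=r,\ u\le-r\}.
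\]
The coordinates are arbitrary, so any spacelike hyperplane and any centre may be used.

\begin{thm}\label{main}
Assume {\rm(A)--(C)}.
\begin{itemize}
\item[(i)] The integrals $G[\Cf(p)]$ converge absolutely. As $p$ goes to the past or to the future along a timelike straight line, they have limits $G^{\out}$ and $G^{\out\text{-}\mathrm t}$ respectively. The limits do not depend on the line, and
\[
 G^{\out}=G^{\out\text{-}\mathrm t}+\int\mathcal F(s,n)\,ds\,dn .
\]
For a free electromagnetic field $G^{\out\text{-}\mathrm t}=0$. The time-reflected statements hold for $\Cp(p)$ and define $G^{\inc}$ and $G^{\inc\text{-}\mathrm t}$.
\item[(ii)] One has $\lim_{r\to\infty}G[\mathcal N^\pm(r)]=\pm\Lambda$ and
\begin{equation}\label{bal}
 G^{\out}-\Lambda=\lim_{r\to\infty}G[\Sigma(r)]=G^{\inc}+\Lambda,\qquad
 \Lambda=\frac1{8\pi}\Ip\int(\bar\kappa+\bar Q)\,K_1\cdot\n\Delta^{-1}\kappa\;dn .
\end{equation}
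In particular $G^{\inc}=G^{\out}=\lim G[\Sigma(r)]$ for the energy-momentum, and also for the angular momentum if the long-range field is of electric type.
\item[(iii)] If $q$ and $\sigma$ are real, then
\begin{equation}\label{split}
 G^{\out}=G^{\out\text{-}\mathrm t}+G(\F^{\out})-\frac1{2\pi}\int q\,Y_1\cdot\n\Phi\;dn ,
\end{equation}
where $G(\F^{\out})$ is the total quantity of the free field $\F^{\out}$. The last term vanishes for translations. The time-reflected formula holds for $G^{\inc}$.
\end{itemize}
\end{thm}

This is the three-vector form of \cite[Eqs.\ (3.13)--(3.36)]{her95}.

\begin{proof}
(i) Choose coordinates with $p$ on the time axis. By Corollary~\ref{est}(a), the first bracket in \eqref{form} is $O(v^{-1-\e})$ in $L^1(S^2)$ on $\Cf(p)$, so the flux converges absolutely.

Now use any coordinates, and let $p'$ lie in the timelike future of $p$. Apply the conservation law to the region between the two cones, closed off by a hypersurface $v=\mathrm{const}\to\infty$. On $\Cf(p)$ one has $u\to p\cdot l$, uniformly in $n$. It follows that
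\[
 G[\Cf(p)]+\int dn\int_{-\infty}^{p\cdot l}\mathcal F(s,n)\,ds
\]
has the same value at $p$ and at $p'$. Any two points have a common future, so this value is a constant. This gives both limits and the relation between them, the constant being $G^{\out}$.

For a free field and $u\ge1$ we use Corollary~\ref{est}(d), with $\xi^u=O(u)$, $\xi^v=O(v)$ and $Y=O(v/R)$. The first bracket is $O(u^{-\e}v^{-1-\e})$, so the flux through the cone $u=\mathrm{const}$ is $O(u^{-2\e})$.

(ii) The flux of $\F$ through $\mathcal N^\pm(r)$ equals the flux of $r^2\F(rx)$ through $\mathcal N^\pm(1)$, taken with the Killing field $\xi(rx)/r$. The translation part of the latter tends to zero. By Corollary~\ref{est}(a), the rescaled coefficients of $dv$ on $\mathcal N^+(1)$ and of $du$ on $\mathcal N^-(1)$ are bounded by $Cv^{-1-\e}$ and $C|u|^{-1-\e}$, uniformly in large $r$. By Corollary~\ref{est}(c) and dominated convergence,
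\[
 \lim_{r\to\infty}G[\mathcal N^\pm(r)]=\int_{\mathcal N^\pm(1)}\Omega_\infty ,
\]
where $\Omega_\infty$ is \eqref{form} with no translation and with
\[
 \phi=Q+\Delta\Psi,\qquad \Psi(\tau)=M_\tau\Delta^{-1}\kappa .
\]
As a locally bounded limit of closed forms, $\Omega_\infty$ is closed in the sense of distributions.

Let a prime denote $\p_\tau$. We have $\p_u\tau=v/2R^2$, $\p_v\tau=-u/2R^2$ and $uv=-(1-\tau^2)R^2$. Moreover $a_+=\p_u\tau\,\n_+\Psi'$ and $a_-=-\p_v\tau\,\n_-\Psi'$. Hence $8\pi\,\Omega_\infty=I_-\,\p_v\tau\,dv-I_+\,\p_u\tau\,du$, where
\[
 I_\pm(\tau)=\int\Big[h|\phi|^2+\tfrac12(1-\tau^2)\,h\,|\n_\pm\Psi'|^2+2\Rp(\bar\phi\,Y_\tau\cdot\n_\pm\Psi')\Big]dn .
\]
These functions are continuous on $[-1,1]$. Writing $I_\pm=I_1\mp I_2$, we obtain
\[
 8\pi\,\Omega_\infty=I_2(\tau)\,d\tau+\tfrac12(1-\tau^2)\,I_1(\tau)\,d\log|uv| .
\]
The functions $\tau$ and $\log|uv|$ are coordinates in the wedge $u<0<v$. Since the form is closed, $(1-\tau^2)I_1$ is constant. It vanishes at $\tau=1$, so $I_1=0$. By \eqref{weight} the remaining coefficient is
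\[
 I_2=\Ip\int\Big[2\bar\phi\,K_\tau\cdot\n\Psi'-(1-\tau^2)\,\bar\Psi'\,K'_\tau\cdot\n\Psi'\Big]dn .
\]
For real $\kappa$ it vanishes, which already settles the electric case. In general $I_2=N'$, where
\[
 N(\tau)=\Ip\int\Big[(\bar\phi+\bar Q)\,K_\tau\cdot\n\Psi-(1-\tau^2)\,\bar\Psi'\,K'_\tau\cdot\n\Psi\Big]dn .
\]
Both $N$ and $I_2$ are continuous in $\kappa\in H^1(S^2)$, uniformly in $\tau$, so it suffices to check this for finite sums of spherical harmonics. The Legendre equation $((1-\tau^2)\Psi')'=\Delta\Psi$ gives
\[
 N'-I_2=\Ip\int\Big[\Delta\bar\Psi'\,K_\tau\cdot\n\Psi+\Delta\Psi\,K_\tau\cdot\n\bar\Psi'+2\bar Q\,K'_\tau\cdot\n\Psi\Big]dn .
\]
This is zero by \eqref{conf} and $\dv K'_\tau=0$.

The substitution $(\tau,n)\to(-\tau,-n)$ preserves $\Psi$, $\phi$ and the operator $K'_\tau\cdot\n$. It changes the sign of $\Psi'$ and of $K_\tau\cdot\n$. So $N$ is odd. Along $\mathcal N^\pm(1)$ the variable $\tau$ runs from $0$ to $\pm1$, and the two limits are $\pm N(1)/8\pi=\pm\Lambda$.

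By the conservation law in a bounded region, $G[\Sigma(r)]+G[\mathcal N^+(r)]=G[\Cf(-r,\mathbf 0)]$, which tends to $G^{\out}$. Likewise $G[\Sigma(r)]+G[\mathcal N^-(r)]$ tends to $G^{\inc}$. This proves \eqref{bal}.

(iii) In \eqref{dens} write $\chi=(\chi-2q)+2q$. The first part gives the density $\mathcal F$ of the free field $\F^{\out}$, which has the same $a$. By (i) and (ii) its integral is $G(\F^{\out})$. Since $\int a\,ds=-\n_+\Phi$, the second part gives $-\frac1{2\pi}\Rp\int\bar q\,Y_1\cdot\n_+\Phi\,dn$. For real $q$ and $\Phi$ this is the last term of \eqref{split}.
\end{proof}

For the energy-momentum the limit in \eqref{bal} is an absolutely convergent integral, because outside the sources $T^{00}$ is nonnegative and dominates $|T^{0i}|$.

\section{Scattering states of the Dirac field}\label{sdir}

Inside the forward lightcone let $x=\la z$, with $z^2=1$, $z^0>0$. Let $d\mu$ be the invariant measure on this hyperboloid and $\delta_a$ the tangential derivative. The subscript $\T$ now denotes the part orthogonal to $z$. Put $\Gamma=\gamma\cdot z$, and let $\mathcal H$ be the Hilbert space with the product $(g,f)=\int\bar g\,\Gamma f\,d\mu$, the bar denoting the Dirac conjugate. Then $\Gamma$ is self-adjoint and $\Gamma^2=1$.

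For $\eta=\la^{3/2}\psi(\la z)$ the Dirac equation $[\gamma\cdot(i\p-eA)-m]\psi=0$, with $m>0$, becomes $i\p_\la\eta=H(\la)\eta$, where
\begin{gather*}
 H=m\Gamma+B+w,\qquad B=\la^{-1}D+V,\\
 D=-i\Gamma\gamma\cdot\delta+\tfrac32i,\qquad V=e\,\Gamma\gamma\cdot A_\T(\la z),\qquad w=e\,z\cdot A(\la z).
\end{gather*}
The matrix $V$ is symmetric for the above product, and $V^2=e^2|A_\T^2|$. From $\Gamma\gamma_\T=-\gamma_\T\Gamma$ and $\gamma^a(\delta_a\Gamma)=3$ one gets
\begin{equation}\label{anti}
 \Gamma B=-B\Gamma .
\end{equation}
We assume that $A$ is real and of class $C^1$, and that for $\la>\la_0>0$ and some $\e>0$
\begin{equation}\label{pot}
 |z\cdot A|+|A_\T^2|\le\frac C{\la^{1+\e}},\qquad
 \big|[\p_\la(\la A_\T)]^2\big|\le\frac{C(z)}{\la^{2\e}},\qquad
 |\delta_aA_{\T b}|\le\frac{C(z)}{\la^{\e}},
\end{equation}
with $C(z)$ continuous. These are the assumptions of \cite[Proposition 4.4]{her95} without those on second derivatives.

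The evolution is defined by standard arguments. The operator $D$ is symmetric on $C_0^\infty$ by the divergence theorem, $\int(\delta_a-3z_a)f\,d\mu=0$. It is essentially self-adjoint (cf.\ \cite{wolf}). Indeed, if $D^*f=\pm if$, then $f$ is smooth by ellipticity. For compactly supported cutoffs $\theta_k\uparrow1$ with gradients of length at most $1/k$ we have
\[
 0=\Ip(\theta_kf,D\theta_kf)=\pm\|\theta_kf\|^2+O(1/k),
\]
so $f=0$.

A strongly continuous family of bounded self-adjoint operators generates, by the Dyson series, a unique strongly differentiable unitary propagator \cite[Theorem X.69]{rs}. Let $U_I$ be that of $\la^{iD}(m\Gamma+V+w)\la^{-iD}$, and put $U(\la,\nu)=\la^{-iD}U_I(\la,\nu)\nu^{iD}$. For every strongly differentiable $\eta(\nu)$ with values in the domain of $D$, the product rule gives
\begin{equation}\label{duh}
 \p_\nu[U(\la,\nu)\eta(\nu)]=i\,U(\la,\nu)\,(H(\nu)-i\p_\nu)\,\eta(\nu).
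\end{equation}
Conversely, suppose that a strongly continuous unitary propagator satisfies \eqref{duh} for constant $\eta\in C_0^\infty$. By closure it does so on the domain of $D$, and so its interaction picture solves the integral equation of $U_I$. Hence $U$ is the evolution considered in \cite{her95}. Put
\[
 W(\la,\nu)=e^{i(m\la+\pi/4)\Gamma}\,U(\la,\nu)\,e^{-i(m\nu+\pi/4)\Gamma}.
\]

\begin{pr}\label{dirac}
Assume \eqref{pot} and let $\alpha=\min\{\e,1\}$. For $f\in C_0^\infty$ and $\la,\la_1,\la_2>\la_0$,
\begin{equation}\label{cauchy}
 \|W(\la,\la_2)f-W(\la,\la_1)f\|\le c(f)\,(\la_1^{-\alpha}+\la_2^{-\alpha}).
\end{equation}
For every $f\in\mathcal H$ the limit $f_\la=\lim_{\nu\to\infty}W(\la,\nu)f$ exists, is continuous in $\la$, and tends to $f$ as $\la\to\infty$. For $f\in C_0^\infty$ one has $\|f_\la-f\|\le c(f)\la^{-\alpha}$.
\end{pr}

\begin{proof}
For $f\in C_0^\infty$ put
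\[
 \varphi(\nu)=e^{-i(m\nu+\pi/4)\Gamma}f,\qquad \eta(\nu)=\Big(1-\frac{\Gamma B(\nu)}{2m}\Big)\varphi(\nu).
\]
Then $\eta(\nu)$ is of class $C_0^1$, so it lies in the domain of $D$. With $B'=\p_\nu B$, relation \eqref{anti} gives
\[
 i\p_\nu\eta=m\Gamma\varphi+\frac12B\varphi-\frac{i\Gamma}{2m}B'\varphi,\qquad
 H\eta=m\Gamma\varphi+\frac12B\varphi+\frac{\Gamma}{2m}B^2\varphi+w\eta .
\]
The slowly decaying terms cancel:
\begin{equation}\label{res}
 (H-i\p_\nu)\eta=\frac\Gamma{2m}(B^2+iB')\varphi+w\eta .
\end{equation}
The function $\varphi$ has fixed compact support and uniformly bounded $z$-derivatives. On that support \eqref{pot} gives $V=O(\nu^{-(1+\e)/2})$, and shows that $\delta_aV$ and $\nu V'=(\nu V)'-V$ are $O(\nu^{-\alpha})$, because $(1+\e)/2\ge\alpha$. Now
\[
 B^2+iB'=\nu^{-2}(D^2-iD)+\nu^{-1}(DV+VD)+V^2+iV' .
\]
So \eqref{res} is $O(\nu^{-1-\alpha})$ in norm, while $\|\eta-\varphi\|=O(\nu^{-\alpha})$. Integration of \eqref{duh} from $\la_1$ to $\la_2$ gives \eqref{cauchy}.

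The limit $f_\la$ therefore exists, and the choice $\la_1=\la$, $\la_2\to\infty$ bounds $f_\la-f$. Since $W$ is unitary, both limit statements extend to $\mathcal H$ by density. Continuity follows from $f_{\la'}=W(\la',\la)f_\la$.
\end{proof}

This contains \cite[Proposition 4.4 and Corollary 4.5]{her95}. As observed there, Coulomb potentials satisfy \eqref{pot} in a suitable gauge.

\section{The mixing term as a phase}\label{sphase}

Herdegen noticed that the last term of \eqref{split} can be absorbed into the Dirac variable. Suppose that $q$ is the Coulomb variable of the charge distribution $e\bar f\Gamma f$, and define
\[
 q(n)=\frac e2\int\frac{\bar f\,\Gamma f(z)}{(z\cdot l)^2}\,d\mu(z),\qquad
 \vartheta(z)=\frac e{4\pi}\int\frac{\Phi(n)}{(z\cdot l)^2}\,dn .
\]
The measure $dn/(z\cdot l)^2$ is the solid angle in the rest frame of $z$, so $\Phi\mapsto\vartheta$ commutes with Lorentz transformations. A Lorentz generator $\xi$ moves null directions along $Y_1$. Hence
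\[
 -\frac1{2\pi}\int q\,Y_1\cdot\n\Phi\,dn=-(f,(\xi\cdot\delta\vartheta)f)
 =(g,i\xi\cdot\delta g)-(f,i\xi\cdot\delta f),\qquad g=e^{i\vartheta}f ,
\]
for $f\in C_0^\infty$. The energy-momentum and the spin term of a free Dirac field act on $f$ by multiplication and do not see the phase. So the mixing term is exactly the change of the free Dirac quantities under $f\to g$.

In \cite[Section 5]{her95} it is further argued, by formal limits and from unproved assumptions on the coupled Maxwell--Dirac system, that $G^{\out\text{-}\mathrm t}$ equals the free Dirac quantity of $f$. We make no claim about this identification, and nothing above depends on it.

\section{Conclusions}

\begin{itemize}
\item[(i)] Formula \eqref{master} describes Coulomb and radiation fields together, and gives both their null and their spacelike asymptotics.
\item[(ii)] At spacelike infinity the flux form is $dN/8\pi$. The odd function $N$ vanishes for fields of electric type. In general $N(1)/4\pi$ is the difference between the outgoing and the incoming angular momentum.
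\item[(iii)] The Dirac scattering states exist because the slowly decaying part of the Hamiltonian anticommutes with the mass term. One derivative of the potential suffices.
\end{itemize}

\appendix
\section{Functions on the sphere}\label{apa}

Let $a$ be a tangent field with $i\,n\times a=\pm a$. The field $a-\n_\pm\Delta^{-1}\dv a$ has the same polarization and no divergence, hence no curl. The sphere carries no nonzero harmonic vector field, so
\begin{equation}\label{hodge}
 a=\n_\pm\Delta^{-1}\dv a .
\end{equation}
Expanding the square and integrating by parts, we get for real $h$
\begin{equation}\label{weight}
 \int h\,|\n_\pm f|^2dn=2\int h\,|\n f|^2dn\pm2\Ip\int\bar f\,(\n h\times n)\cdot\n f\,dn .
\end{equation}

By the Funk--Hecke formula, $M_\tau$ multiplies spherical harmonics of degree $\ell$ by the Legendre polynomial $P_\ell(\tau)$. Thus $M_1=1$, $M_{-\tau}f(n)=M_\tau f(-n)$ and $((1-\tau^2)M'_\tau)'=\Delta M_\tau$. On $[-1,1]$ one has $|P_\ell|\le1$ and $|P'_\ell|\le\ell(\ell+1)/2$. With \eqref{weight} for $h=1$ this gives
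\begin{equation}\label{bounds}
 \|M_\tau f\|\le\|f\|,\qquad \|\n_\pm\Delta^{-1}f\|\le\|f\|,\qquad
 \|\n_\pm\Delta^{-1}M'_\tau f\|\le\|\n f\| .
\end{equation}
By density, $M_\tau f$ and $\n_\pm\Delta^{-1}M'_\tau f$ are norm continuous in $\tau\in[-1,1]$ for $f\in H^1(S^2)$.

The fields $k\times n$ and $\n(\omega\cdot n)$ are conformal Killing fields. For any such $K$, integration by parts gives
\begin{equation}\label{conf}
 \int(\Delta f\,K\cdot\n g+\Delta g\,K\cdot\n f)\,dn
 =-\int(\n_AK_B+\n_BK_A-\delta_{AB}\dv K)\,\n_Af\,\n_Bg\,dn=0 ,
\end{equation}
where the indices refer to an orthonormal frame.

\section{The source of the radial field}\label{apb}

We verify \eqref{src}. Here $n$ labels a null plane and is unrelated to $\x$. The definition of $\hat g$ gives
\[
 \widehat{\p_tg}=\p_s\hat g,\qquad \widehat{\bd g}=-n\,\p_s\hat g,\qquad \n\hat g=\p_s\widehat{\x_\T g}.
\]
The charge crossing any null plane is $\hat\rho-n\cdot\hat\jj=Q$, and $\hat{\mathbf f}=\dot Z_J$ follows at once.

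Next, $S=\rho-\bd\cdot(\x\rho)-\p_t(\x\cdot\jj)+i\,\bd\cdot(\jj\times\x)$, so
\[
 \hat S=\hat\rho+\p_s\big[(n\cdot\x)(\rho-n\cdot\jj)\big]^{\wedge}-\p_s\big[\x_\T\cdot(\jj+i\,n\times\jj)\big]^{\wedge}.
\]
The second term is $n\cdot\hat\jj$, because the four-divergence of $(n\cdot\x)J$ is $n\cdot\jj$. The third, with its sign, is $\dv Z_J-2n\cdot\hat\jj$. Hence $\hat S=Q+\dv Z_J$.

Finally, let $\Theta$ be the characteristic function of $t>R$. Then $x_iD^{\ret}=-\p_i\Theta$ and $\Box\Theta=2D^{\ret}$. Moving the derivatives in $\mathbf f$ across the convolution and using $\bd\cdot\jj=-\p_t\rho$, we obtain
\[
 \x\cdot\F^{\ret}-D^{\ret}*(\x\cdot\mathbf f)=-\p_i\Theta*f_i=-(\Box\Theta)*\rho=-2D^{\ret}*\rho .
\]
All the kernels are supported on the lightcone, so the convolutions exist by (A).

\begin{thebibliography}{99}
\bibitem{her95} A. Herdegen, Long-range effects in asymptotic fields and angular momentum of classical field electrodynamics, J. Math. Phys. \textbf{36}, 4044 (1995); arXiv:2411.13977.
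\bibitem{her98} A. Herdegen, Semidirect product of CCR and CAR algebras and asymptotic states in quantum electrodynamics, arXiv:hep-th/9711066.
\bibitem{her17} A. Herdegen, Asymptotic structure of electrodynamics revisited, arXiv:1604.04170.
\bibitem{bgp} B. Bonga, A. M. Grant and K. Prabhu, Angular momentum at null infinity in Einstein--Maxwell theory, arXiv:1911.04514.
\bibitem{glw} S. E. Gralla, K. Lobo and H. Wei, Frames and slicings for angular momentum in post-Minkowski scattering, arXiv:2406.02815.
\bibitem{her21} A. Herdegen, Infrared problem vs gauge choice: scattering of classical Dirac field, arXiv:2012.14170.
\bibitem{bc} C. J. Bouwkamp and H. B. G. Casimir, On multipole expansions in the theory of electromagnetic radiation, Physica \textbf{20}, 539 (1954).
\bibitem{whi} E. T. Whittaker, On the partial differential equations of mathematical physics, Math. Ann. \textbf{57}, 333 (1903).
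\bibitem{ck} D. Christodoulou and S. Klainerman, Asymptotic properties of linear field equations in Minkowski space, Commun. Pure Appl. Math. \textbf{43}, 137 (1990).
\bibitem{ht} M. Henneaux and C. Troessaert, Asymptotic symmetries of electromagnetism at spatial infinity, arXiv:1803.10194.
\bibitem{pra} K. Prabhu, Conservation of asymptotic charges from past to future null infinity: Maxwell fields, arXiv:1808.07863.
\bibitem{cook} J. M. Cook, Convergence to the M\o ller wave-matrix, J. Math. and Phys. \textbf{36}, 82 (1957).
\bibitem{fw} L. L. Foldy and S. A. Wouthuysen, On the Dirac theory of spin 1/2 particles and its non-relativistic limit, Phys. Rev. \textbf{78}, 29 (1950).
\bibitem{wolf} J. A. Wolf, Essential self-adjointness for the Dirac operator and its square, Indiana Univ. Math. J. \textbf{22}, 611 (1973).
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vol.~II (Academic Press, New York, 1975).
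\end{thebibliography}

\end{document}
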